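\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}
\title{Two integers describe every knot}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every knot is isotopic to the curve
$(\cos(t+1)+\cos bt,\ \sin bt,\ \cos ct)$ for some integers $b$ and $c$.
Neither the four terms nor the three frequencies of this formula can be reduced.
It follows that every knot is a periodic orbit of a harmonic oscillator in a uniform magnetic field.
\end{abstract}

\section{Introduction}

A Fourier knot is an embedded closed curve in $\R^3$ whose coordinates are trigonometric polynomials (\cite{K}, \cite{La}, \cite{T}). It has type $(i,j,k)$ if its coordinates, in some order, are sums of $i$, $j$ and $k$ terms $A\cos(nt+\phi)$. Type $(1,1,1)$ gives the Lissajous knots of \cite{BHJS}, which are the knotted periodic orbits of a three-dimensional harmonic oscillator. They have so much symmetry that even the trefoil is not among them. How simple, then, can a formula be and still produce every knot?

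The usual approach is to fix the first two coordinates, which draw a plane curve called the shadow, and to look for a height function that puts the correct strand on top at each node. In this way Lamm \cite{La} showed that every knot has type $(1,1,k)$ for some $k$. The experiments of \cite{BDHZ} found no knot needing $k>2$, and Hoste \cite{H} obtained $k=2$ for torus knots. Soret and Ville \cite{SV} then proved that every knot has type $(1,1,2)$. Their curve has four frequencies. It also has real parameters that depend on the knot, and one of them, the size of a deformation, is given only by an existence argument.

We show that one frequency and all the real parameters can be dispensed with. For positive integers $b$ and $c$, put
\begin{equation}\label{formula}
K_{b,c}(t)=\bigl(\cos(t+1)+\cos bt,\ \ \sin bt,\ \ \cos ct\bigr),\qquad t\in\R/2\pi\Z .
\end{equation}

\begin{thm}\label{main}
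Every knot $K$ is isotopic to some $K_{b,c}$. More precisely, for every sufficiently large even $b$, the curve $K_{b,c}$ is a knot isotopic to $K$ for all $c$ in a set of integers of positive density.
\end{thm}

Thus all knots occur in one explicit list which, like the list of torus knots, is indexed by two integers. The curves \eqref{formula} are the images of closed geodesics of the flat torus $(S^1)^3\subset\R^6$ under a single linear map $\R^6\to\R^3$. They have four terms and three frequencies, namely $1$, $b$ and $c$. Three terms do not suffice, since not all knots are Lissajous. Two frequencies do not suffice either.

\begin{thm}\label{two}
A Fourier knot with at most two frequencies is a ribbon knot. Up to mirror image, its knot type depends only on the frequencies.
\end{thm}

Theorem \ref{main} also bears on the mechanical question behind \cite{BHJS}, that of the knots traced by the simplest dynamical systems. A charged particle in a harmonic potential and a uniform vertical magnetic field obeys the linear equations
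\begin{equation}\label{osc}
\ddot x=-\omega_1^2x+\beta\dot y,\qquad \ddot y=-\omega_2^2y-\beta\dot x,\qquad \ddot z=-\omega_3^2z .
\end{equation}
For $\beta=0$ the only possible nontrivial knots are Lissajous knots. Any nonzero field removes the restriction.

\begin{thm}\label{field}
For every knot $K$ and every $\beta\neq0$ there are $\omega_1,\omega_2,\omega_3>0$ such that \eqref{osc} has a periodic orbit isotopic to $K$. The field may be taken arbitrarily weak compared with the $\omega_i$.
\end{thm}

We do not determine which knots occur when $\beta=0$. In particular the conjecture of Jones and Przytycki that certain Turk's head knots are not Lissajous (\cite{JP}; see \cite{DS}) is left open.

The use of Kronecker's theorem to choose a height function is due to Koseleff and Pecker \cite{KP}, and it is also the basis of \cite{SV}. It requires the node parameters to be linearly independent over $\Q$, which in \cite{SV} is achieved by deforming a Lissajous figure. We deform nothing. The shadow of \eqref{formula} is a coil, drawn by a point that runs around a circle while the center moves back and forth once. Its nodes are of two types. Those of type I are given by roots of Chebyshev polynomials shifted by a constant. As a function of the phase in $\cos(t+1)$, each root has a branch point at which all the others are regular. Together with the transcendence of $e^i$, this gives the independence. The nodes of type II are rigid and cannot be prescribed one by one. However, they only record that the return trip of the coil passes over the outward trip, and we show that the outward trip alone carries every knot. For this we use the woven braids of Kneissler \cite{Kn}.

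Section \ref{s:term} fixes the terminology. Section \ref{s:few} treats Fourier knots that are simpler than \eqref{formula} and proves Theorem \ref{two}. In Section \ref{s:nodes} we compute the nodes of the coil and show that it carries any given knot. The independence is proved in Section \ref{s:ind}, and Theorems \ref{main} and \ref{field} in Section \ref{s:proof}.

\tableofcontents

\section{Terminology}\label{s:term}

\subsection{Shadows and height functions}

Closed curves are parametrized by $S^1=\R/2\pi\Z$. A \emph{node} of a plane curve $\gamma$ is an unordered pair $\{t,s\}$ of distinct parameters with $\gamma(t)=\gamma(s)$. A \emph{shadow} is a smooth immersion $\gamma:S^1\to\R^2$ with finitely many nodes; no transversality is required. A \emph{height function} is a smooth function $z$ on $S^1$ such that $z(t)\ne z(s)$ at every node. The lift $(\gamma,z)$ is then a knot, and we say that $\gamma$ \emph{carries} this knot. Replacing $z$ by $-z$, we see that $\gamma$ also carries its mirror image.

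\begin{lem}\label{signs}
If two height functions give the same sign to $z(t)-z(s)$ at every node, they define isotopic knots.
\end{lem}
\begin{proof}
All their convex combinations are height functions.
\end{proof}

We sometimes describe lifts that have corners and vertical segments. It is understood that the corners are then rounded and the vertical segments replaced by steep ramps, which does not change the knot type.

\subsection{Terms and frequencies}

A curve has the \emph{frequencies} $0<n_1<\dots<n_k$ if it can be written
$$C+\sum_{i=1}^k\bigl(A_i\cos n_it+B_i\sin n_it\bigr),\qquad C,A_i,B_i\in\R^3,\quad (A_i,B_i)\neq(0,0).$$
The frequencies are unchanged by affine transformations of $\R^3$. The \emph{number of terms} of a curve of type $(i,j,k)$ is $i+j+k$.

\section{Fourier knots with few terms or few frequencies}\label{s:few}

\subsection{Lissajous knots}

A knot with a constant coordinate is trivial. Hence a nontrivial knot with at most three terms is a Lissajous knot. A Lissajous knot is strongly positive amphicheiral, or else it has period two and links the axis once. Consequently its Arf invariant vanishes (\cite{BHJS}, \cite{JP}). The trefoil and the figure-eight knot have Arf invariant one, so they need four terms.

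\subsection{Torus knots}

The standard parametrization of the torus knot $T(p,q)$ has type $(1,3,3)$. The parametrization of \cite{H} has type $(1,1,2)$ and uses only the frequencies $p$, $q$ and $q-p$. So for torus knots, explicit formulas with four terms and at most three frequencies were known. Theorem \ref{main} provides such a formula for all knots.

\subsection{Knots with two frequencies}

A knot diagram is a \emph{symmetric union} if it is invariant under the reflection in a line, except at the crossings on that line, and meets the line in exactly two further points, where it is perpendicular to it. These diagrams go back to \cite{KT}. They represent ribbon knots \cite[Proposition 2.6]{EL}.

\begin{proof}[Proof of Theorem \ref{two}]
A knot with one frequency is an ellipse. A knot with two frequencies $p,q$ is a translate of $\Pi(e^{ipt},e^{iqt})$, where $\Pi:\C^2\to\R^3$ is $\R$-linear, and $p,q$ are coprime since the curve is embedded. Small changes of $\Pi$ preserve the knot type. We may therefore assume that the kernel of $\Pi$ is a real line spanned by a vector $(w_1,w_2)$ with $w_1w_2\neq0$.

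Rotate each factor of $\C^2$ so that $w_1,w_2\in i\R_{>0}$, and put $\kappa=|w_1|/|w_2|$. The linear forms $\operatorname{Re}z_1$, $\operatorname{Re}z_2$ and $\operatorname{Im}z_1-\kappa\operatorname{Im}z_2$ are independent and vanish on the kernel. After an affine transformation of $\R^3$ and a shift of $t$, the knot is thus
$$\Gamma_{\kappa,\phi}(t)=(\cos\theta,\ \cos\psi,\ \sin\theta-\kappa\sin\psi),\qquad \theta=pt,\quad\psi=qt+\phi .$$

Suppose that two distinct parameters, with angles $(\theta,\psi)$ and $(\theta',\psi')$, give the same point. Modulo $2\pi$ we have $\theta'=\pm\theta$ and $\psi'=\pm\psi$. By the third coordinate, $\theta'=\theta$ if and only if $\psi'=\psi$, and the parameters would then coincide. So
\begin{equation}\label{antip}
(\theta',\psi')=(-\theta,-\psi).
\end{equation}
Since $p\psi-q\theta=p\phi$ along the curve, this forces $p\phi\in\pi\Z$. The velocity can vanish only where $\sin\theta=\sin\psi=0$, which forces the same condition. Hence the knot type is constant when $\kappa>0$ varies and $\phi$ varies between two consecutive multiples of $\pi/p$.

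Shifts of $t$ by multiples of $2\pi/p$ change $\phi$ by arbitrary multiples of $2\pi/p$. The substitution $t\mapsto-t$ shows that $\Gamma_{\kappa,-\phi}$ is a mirror image of $\Gamma_{\kappa,\phi}$. So, up to mirror image, our knot is $\Gamma_{\kappa,\phi}$ for any $\kappa>0$ and any $\phi\in(0,\pi/p)$. This proves the second assertion.

Take for $\kappa$ a regular value of $\sin pt/\sin qt$ different from $p/q$. Then $h(t)=\sin pt-\kappa\sin qt$ has only simple zeros. The curve $\Gamma_{\kappa,0}=(\cos pt,\cos qt,h(t))$ is an immersion, because the derivative of its first two coordinates vanishes only at $t=0,\pi$, where $h'\ne0$. The reflection in the plane $z=0$ exchanges its points of parameters $t$ and $-t$. By \eqref{antip}, its multiple points are the pairs $\{t,-t\}$ with $0<t<\pi$ and $h(t)=0$. The two tangent vectors at such a point are $(x',y',h')$ and $(-x',-y',h')$, and they are independent.

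Thus $\Gamma_{\kappa,0}$ is a mirror-symmetric singular knot. It meets the mirror in its transverse double points, and perpendicularly at $t=0,\pi$. After a small symmetric perturbation, a projection parallel to the mirror is generic, and it presents every resolution of the double points as a symmetric union. For small $\phi>0$ the knot $\Gamma_{\kappa,\phi}$ is one of these resolutions.
\end{proof}

The determinant of a ribbon knot is a square. The trefoil and the figure-eight knot have determinants $3$ and $5$, so they need three frequencies as well as four terms.

\section{Nodes and grids of knot shadows}\label{s:nodes}

From now on $b\geq2$ is even. The \emph{coil} is the plane curve
$$\gamma_b(t)=\bigl(\cos(t+1)+\cos bt,\ \sin bt\bigr).$$
It is an immersion, since $|x'|\geq b-1$ wherever $y'=0$. We call $t$ a \emph{forward} time if $\pi-1<t<2\pi-1$, and a \emph{backward} time if $-1<t<\pi-1$ (modulo $2\pi$). The abscissa $\cos(t+1)$ of the moving center increases at forward times and decreases at backward times.

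\subsection{Node parameters of the coil}

Let $U$ be the Chebyshev polynomial of degree $b-1$ defined by $U(\cos v)=\sin bv/\sin v$. At the $b$ points $v=(2k+1)\pi/2b$, $0\le k<b$, it takes the values $(-1)^k/\sin v$. These alternate in sign and have modulus at least $1$. Hence
\begin{equation}\label{simple}
\text{for $-1<r<1$, the polynomial $U-r$ has $b-1$ simple roots in $(-1,1)$.}
\end{equation}
Put $u_j=(2j+1)\pi/2b$ for $0\le j<b$. As $\pi$ is irrational, $0<|\sin(u_j+1)|<1$. Let $v_{j1},\dots,v_{j,b-1}\in(0,\pi)$ be the solutions of
\begin{equation}\label{nodeeq}
U(\cos v)=(-1)^{j+1}\sin(u_j+1).
\end{equation}

\begin{lem}\label{nodes}
The nodes of $\gamma_b$ are the pairs $\{u+v,\,u-v\}$ with
\begin{itemize}
\item[] {\bf Type I:} \ $u=u_j$, \ $v=v_{jk}$, \quad $0\le j<b$, \ $0<k<b$;
\item[] {\bf Type II:} \ $u=-1$, \ $v=\pi l/b$, \quad $0<l<b$.
\end{itemize}
These pairs are distinct. At a node of type II, the time $u+v$ is backward and the time $u-v$ is forward.
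\end{lem}
\begin{proof}
An ordered pair of distinct parameters can be written uniquely as $(u+v,u-v)$ with $u\in S^1$ and $0<v<\pi$. Exchanging the parameters replaces $(u,v)$ by $(u+\pi,\pi-v)$, so for unordered pairs we take $u$ modulo $\pi$. The equation $\gamma_b(u+v)=\gamma_b(u-v)$ is equivalent to
$$\cos bu\,\sin bv=0,\qquad \sin bu\,\sin bv+\sin(u+1)\sin v=0 .$$
If $\sin bv=0$, then $\sin(u+1)=0$ and we get type II. Otherwise $u=u_j$ for some $j$. Then $\sin bu=(-1)^j$, and the second equation is \eqref{nodeeq}.
\end{proof}

\subsection{Woven braids}

Consider braids on $n+1$ strands. Let $F_i$ be the kernel of the map that forgets the $i$-th strand of a pure braid. It is normal in the pure braid group, and it consists of the braids in which only the $i$-th strand moves. It is identified with the fundamental group of the plane punctured at the other $n$ strands.

The next lemma is a form of Kneissler's theorem \cite{Kn}; see also \cite{EHLN}. We include a proof because we need it for an arbitrary $\beta_0$.

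\begin{lem}\label{woven}
Let $\beta_0$ be a braid on $n+1$ strands whose closure is a knot, and call one of its strands the $0$-th. Then every knot of braid index at most $n+1$ is the closure of $w\beta_0$ for some $w\in F_0$.
\end{lem}
\begin{proof}
The permutation of $\beta_0$ is an $(n+1)$-cycle. So we can number the strands in such a way that $\beta_0F_k\beta_0^{-1}=F_{k-1}$ for $1\le k\le n$. The given knot is the closure of a braid on $n+1$ strands, whose permutation is also an $(n+1)$-cycle. After conjugation this braid is $p\beta_0$ with $p$ pure.

Each standard generator of the pure braid group lies in some $F_i$, and the $F_i$ are normal. Hence $p\in F_0F_1\cdots F_n$. Suppose that $p\in F_0\cdots F_k$ with $k\geq1$, and write $p=fp'$ with $f\in F_k$ and $p'\in F_0\cdots F_{k-1}$. Then $p\beta_0$ is conjugate to
$$p'\beta_0f=p'\,(\beta_0f\beta_0^{-1})\,\beta_0 ,$$
and $p'(\beta_0f\beta_0^{-1})\in F_0\cdots F_{k-1}$. After $n$ such steps we reach $F_0$.
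\end{proof}

\subsection{Shadows that contain a grid}

Let $n\geq1$ and $m\geq2$. A shadow \emph{contains an $(n,m)$-grid} if there is a closed region $Q$ of the plane, with a diffeomorphism onto a rectangle, such that:
\begin{itemize}
\item the part of the shadow in $Q$ consists of $n$ vertical segments, the \emph{columns}, and $m$ horizontal segments, the \emph{rows}, which cross the interior of $Q$ from side to side;
\item starting from a suitable point, the shadow runs upward through each column, taking them from left to right, and then rightward through each row, taking them from bottom to top.
\end{itemize}
Nothing is assumed about the shadow outside $Q$. The following statement is a local variant of the universality of the potholder curves in \cite{EHLN}.

\begin{prop}\label{grid}
For every knot $K$ there are $n$ and $m$ such that every shadow containing an $(n,m)$-grid carries $K$.
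\end{prop}
\begin{proof}
Fix $n\geq1$ such that $n+1$ is at least the braid index of $K$. The number $m$ is chosen in Step 4.

We complete the plane to a sphere $S^2$, and we regard $S^2\times\R$ as $S^3$ minus two points; this does not affect knot types. Orientations play no role, since a shadow carries a knot together with its mirror image. On the complement of two points of $S^2\setminus Q$ we choose coordinates $(x,y)\in\R\times(\R/6\Z)$ in which $Q=[0,n]\times[0,3]$, the columns lie on the lines $x=k-\frac12$, and the rows lie on lines $y=y_j$ with $1=y_1<\dots<y_m=2$. Then $y$ is an angular coordinate around an unknotted circle in $S^3$, and $(x,z)$ are coordinates on its pages.

The rest of the shadow consists of arcs in the disk $D=S^2\setminus\operatorname{int}Q$, which meet $\partial Q$ only at their ends. They are:
\begin{itemize}
\item the arc $e_0$ from row $m$ to column $1$, the arcs $e_i$ from column $i$ to column $i+1$ for $1\le i<n$, and the arc $e_n$ from column $n$ to row $1$;
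\item the arcs $f_j$ from row $j$ to row $j+1$, for $1\le j<m$.
\end{itemize}

\emph{Step 1: the lifts.} Put the columns at height $0$. Lift each row within $|z|\le1$, with its ends at height $0$, passing over or under each column as we please. Lift each of the arcs $e_i$, $f_j$ with strictly increasing height inside a short interval of its own, and join it to height $0$ by vertical segments over its ends. For the $e_i$ we use disjoint intervals in $(0,1)$, fixed once and for all. For $f_j$ we use an interval around $\pm(m+2-j)$, with a sign that we may choose. The result is a knot carried by the shadow.

\emph{Step 2: straightening.} The points of a lifted arc $e_i$ or $f_j$ have distinct heights. So a homotopy of its projection, with the heights kept fixed, is an isotopy of the knot, provided that it avoids whatever else lies at those heights.

At the heights of $e_i$ nothing else lies over the interior of $D$. We may thus replace the projections of the $e_i$ by the following polygonal paths in $D$:
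\begin{align*}
e_0&:\ (n,2)\to(n+1,3)\to(\tfrac12,6),\\
e_i&:\ (i-\tfrac12,3)\to(i+\tfrac12,6)\qquad(1\le i<n),\\
e_n&:\ (n-\tfrac12,3)\to(-1,6)\to(0,7).
\end{align*}

At the heights of $f_j$, the rest of the knot meets only vertical lines over the points $(n,y_i)$ and $(0,y_{i+1})$ with $i\le j$. Let $\sigma_j$ be the segment in $Q$ from $(n,y_j)$ to $(0,y_{j+1})$. The union of $D$ with the part of $Q$ above $\sigma_j$ is a disk, and all these points lie on its boundary. We may thus replace the projection of $f_j$ by $\sigma_j$. The arc $f_j$ now passes over all the columns or under all of them, according to the sign chosen in Step 1.

\emph{Step 3: a closed braid.} The coordinate $y$ now increases along the knot, except on the rows and the vertical segments, where it is constant. Tilting these slightly, we obtain a closed braid on $n+1$ strands. Between the pages $y=1$ and $y=2$ it consists of the $n$ straight columns and of one more strand $A$, formed by the rows and the $f_j$. The rest of the closed braid depends only on $n$.

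The strand $A$ projects to a path from $(0,0)$ to $(n,0)$ in the $(x,z)$-plane punctured at the points $(k-\frac12,0)$. Write the homotopy class of this path as $w\cdot o$, where $o$ passes over all the punctures and $w$ is a loop. Our knot is then the closure of $w\beta_0$. Here $\beta_0$ is the braid obtained for $w=1$, which depends only on $n$, and $w$ is regarded as an element of the group $F_0$ of the strand $A$.

\emph{Step 4: the loop $w$ is arbitrary.} Let the last row pass over all the columns. Then $w$ is the product of the $m-1$ loops formed by row $j$ followed by $f_j$. Each of these loops can be any of the following:
\begin{itemize}
\item a generator $x_k$ of the free group $F_0$, if the row passes under column $k$ only and $f_j$ passes over;
\item $(x_1\cdots x_n)^{-1}$, if the row passes over all the columns and $f_j$ passes under;
\item the trivial loop, if both pass over all the columns.
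\end{itemize}
Since $x_k^{-1}=x_{k+1}\cdots x_n\,(x_1\cdots x_n)^{-1}\,x_1\cdots x_{k-1}$, every element of $F_0$ is a product of such loops. Lemma \ref{woven} gives an element $w$ such that the closure of $w\beta_0$ is $K$, and we take $m$ large enough to spell it.
\end{proof}

\subsection{The coil carries every knot}

\begin{lem}\label{coilgrid}
Fix $n$ and $m$, and a neighborhood of $P=(0,-\sqrt3/2)$. If $b$ is large, the forward part of $\gamma_b$ contains an $(n,m)$-grid in this neighborhood.
\end{lem}
\begin{proof}
For $(x,y)$ near $P$, put $\eta=\sqrt{1-y^2}$, which is close to $\frac12$. Define forward times $\xi_\pm(x,y)$ by
$$\cos(\xi_\pm+1)=x\mp\eta .$$
They do not depend on $b$. Since $d\eta/dy\ne0$ at $P$, the map $(\xi_+,\xi_-)$ is a local diffeomorphism there. Near $P$, all values of $\xi_+$ are smaller than all values of $\xi_-$. Put
$$X=\frac{b\,\xi_+-\arcsin y}{2\pi},\qquad Y=\frac{b\,\xi_-+\arcsin y-\pi}{2\pi}.$$
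As $b\to\infty$, the map $\frac{2\pi}b(X,Y)$ tends to $(\xi_+,\xi_-)$ in the $C^1$ topology. So, for large $b$, the functions $X,Y$ are coordinates on a fixed small neighborhood of $P$, and their range contains a square whose side tends to infinity with $b$.

A forward time $t$ satisfies $\gamma_b(t)=(x,y)$ if and only if, for one of the two signs, $t=\xi_\pm$, $\cos bt=\pm\eta$ and $\sin bt=y$. Near $P$ the forward part of the coil therefore consists of
\begin{itemize}
\item the columns $X=k\in\Z$, on which $t=\xi_+=(2\pi k+\arcsin y)/b$;
\item the rows $Y=l\in\Z$, on which $t=\xi_-=(2\pi l+\pi-\arcsin y)/b$.
\end{itemize}
The columns come before the rows, and both come in increasing order.

It remains to check the directions. At these times $\sin(t+1)<0$ and $\sin bt<0$, so the function $g(t)=\cos(t+1)+2\cos bt$ is increasing. Along a column, $x+\eta=g(t)$ and $y$ both increase; hence $\xi_-$ and $Y$ increase. Along a row, $x-\eta=g(t)$ increases and $y$ decreases; hence $\xi_+$ and $X$ increase. We take for $Q$ an $n\times m$ rectangle in the coordinates $X,Y$, with vertices in $(\Z+\frac12)^2$.
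\end{proof}

\begin{prop}\label{carry}
Let $K$ be a knot. For every sufficiently large even $b$ there is a height function $z$ for $\gamma_b$ such that $(\gamma_b,z)$ is isotopic to $K$ and, at every node of type II, the backward strand is on top.
\end{prop}
\begin{proof}
Take $n,m$ from Proposition \ref{grid}, and let $b$ be large. Let $t_1$ be the first forward time with $\cos bt=-1$, and $t_2$ the last forward time with $\cos bt=1$. The arc $\gamma_b|_{[t_1,t_2]}$ contains the grid of Lemma \ref{coilgrid}. Since $\cos(t+1)$ increases on it, we have $x(t_1)<x(t)<x(t_2)$ for $t_1<t<t_2$. So we can join its ends by a simple arc $e$ outside the rectangle $[x(t_1),x(t_2)]\times[-1,1]$. The resulting shadow contains an $(n,m)$-grid. It carries $K$, say with a height function $z$ such that $|z|<1$.

The arc $e$ crosses nothing, so we can raise it to height $2$. Then $K$ is the union of the lift over $[t_1,t_2]$, of two vertical segments, and of an unknotted arc in the half-space $z\geq2$. The last arc may be replaced by any other unknotted arc of the half-space with the same ends.

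We replace it by a lift of $\gamma_b|_{[t_2,\,t_1+2\pi]}$. Let the height increase from $2$ to a single maximum and then decrease to $2$, taking the value $3$ at the turning times $2\pi-1$ and $3\pi-1$. For a generic such height the lifted arc is embedded. It is unknotted because it has a single maximum. The height is now greater than $3$ at all backward times and less than $3$ at all forward times.
\end{proof}

\section{$\Q$-linear independence of the node parameters}\label{s:ind}

\begin{prop}\label{indep}
For every even $b\geq 2$, the numbers $1$, $\pi$ and $v_{jk}$ $(0\le j<b,\ 0<k<b)$ are linearly independent over $\Q$.
\end{prop}

For the proof we let the phase vary. For $\alpha\in\C$ put
$$\rho_j(\alpha)=(-1)^{j+1}\sin(u_j+\alpha).$$
By \eqref{simple}, the equation $U(\cos v)=\rho_j(\alpha)$ has a holomorphic solution $v_{jk}(\alpha)$ near $\alpha=1$ with $v_{jk}(1)=v_{jk}$. Given integers $m_0$ and $m_{jk}$, let
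$$\Phi(\alpha)=m_0\,\alpha+\sum_{j,k}m_{jk}\,v_{jk}(\alpha).$$
It suffices to prove that $\Phi(1)\in2\pi\Z$ only if all these integers vanish. This follows from the next two lemmas.

\subsection{From numbers to functions}

\begin{lem}\label{transc}
If $\Phi(1)\in2\pi\Z$, then $\Phi$ is constant.
\end{lem}
\begin{proof}
Use $\zeta=e^{i\alpha}$ as a local coordinate. Each $\rho_j$ is a Laurent polynomial in $\zeta$ with algebraic coefficients. Hence the germs $\cos v_{jk}$ and $e^{iv_{jk}}$ are algebraic over $\overline\Q(\zeta)$, and so is the germ $E=e^{i\Phi}-1$. Suppose that $E$ is not identically zero. Then it satisfies an equation
$$p_0(\zeta)+p_1(\zeta)E+\dots+p_d(\zeta)E^d=0,\qquad p_\nu\in\overline\Q[\zeta],\quad p_0\neq0 .$$
But $E$ vanishes at $\zeta=e^i$, so $p_0(e^i)=0$. This contradicts the Hermite--Lindemann theorem, by which $e^i$ is transcendental. So $e^{i\Phi}\equiv1$.
\end{proof}

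\subsection{A branch point for each node}

The idea of separating node parameters by their complex singularities also appears in \cite{P}.

We need a few facts about $U$. By \eqref{simple}, its critical points lie in $(-1,1)$, so its critical values are real. On that interval $|U|<b$. Moreover $U(1)=b$, and $U(-1)=-b$ because $b$ is even. Therefore
\begin{equation}\label{atb}
\text{the roots of $U-b$ are simple, one of them is $1$, and none is $-1$.}
\end{equation}

\begin{lem}\label{branch}
If $\Phi$ is constant, then $m_0$ and all the $m_{jk}$ are zero.
\end{lem}
\begin{proof}
Let $S\subset\R$ consist of $\pm1$, $\pm b$ and the critical values of $U$. Let $Z$ be the set of $\alpha\in\C$ such that $\rho_j(\alpha)\in S$ for some $j$. It is finite modulo $2\pi$, and $1\notin Z$ by \eqref{simple}.

Along any path in $\C\setminus Z$ starting at $1$, the roots $X_{jk}=\cos v_{jk}$ of $U-\rho_j$ continue analytically. For each $j$ they remain distinct, and different from $\pm1$. So the $v_{jk}$ also continue, the identity $\Phi'=0$ persists, and
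\begin{equation}\label{deriv}
v_{jk}'=-\frac{\rho_j'}{U'(X_{jk})\,\sin v_{jk}},\qquad \sin^2v_{jk}=1-X_{jk}^2 .
\end{equation}

Fix a pair $(j,k)$. Choose a path $X(\tau)$, $0\le\tau\le1$, from $\cos v_{jk}(1)$ to $1$, which avoids the finite set $U^{-1}(\rho_j(Z))$ for $0<\tau<1$. The path $U(X(\tau))$ avoids $\pm1$, and $\rho_j$ is a covering map over $\C\setminus\{\pm1\}$. So there is a path $\alpha(\tau)$ with
$$\alpha(0)=1,\qquad \rho_j(\alpha(\tau))=U(X(\tau)).$$
It avoids $Z$ for $\tau<1$, and the continuation of $X_{jk}$ along it is $X(\tau)$.

Let $\alpha^*$ be the end of this path. Since $\rho_j(\alpha^*)=b>1$, we have
$$u_j+\alpha^*\in\tfrac\pi2+\pi\Z+iT,\qquad T\in\R\setminus\{0\}.$$
We examine \eqref{deriv} as $\tau\to1$.
\begin{itemize}
\item Let $j'\neq j$. Then $\rho_{j'}(\alpha^*)=\pm\cos(u_{j'}-u_j+iT)$. Its imaginary part is $\pm\sin(u_{j'}-u_j)\sinh T$, which is not zero because $0<|u_{j'}-u_j|<\pi$. So $\rho_{j'}(\alpha^*)\notin S$, and all the derivatives $v'_{j'k'}$ remain bounded.
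\item Let $k'\neq k$. By \eqref{atb}, the root $X_{jk'}$ tends to a simple root of $U-b$ other than $\pm1$. So $v'_{jk'}$ remains bounded.
\item Finally $X_{jk}\to1$, while $\rho_j'(\alpha^*)\neq0$. So $v'_{jk}$ tends to infinity.
\end{itemize}
Since $\Phi'=0$, we conclude that $m_{jk}=0$. This holds for every $(j,k)$. Hence $m_0\alpha$ is constant, and $m_0=0$.
\end{proof}

\section{Proof of the theorems}\label{s:proof}

\subsection{Kronecker's theorem}

We use Kronecker's theorem in the form due to Weyl \cite[Chapter 1, \S6]{KN}.

\begin{lem}\label{kron}
Let $\pi,\theta_1,\dots,\theta_N$ be linearly independent over $\Q$, and let $q$ be a positive integer. As $c$ runs through $1,\,1+q,\,1+2q,\dots$, the points $(c\theta_1,\dots,c\theta_N)$ are equidistributed in $(\R/2\pi\Z)^N$. In particular, the numbers $\sin c\theta_1,\dots,\sin c\theta_N$ have any prescribed signs for a proportion $2^{-N}$ of these $c$.
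\end{lem}

\subsection{The height function}

\begin{proof}[Proof of Theorem \ref{main}]
Let $b$ and $z$ be as in Proposition \ref{carry}, and let $c\equiv1 \pmod{4b}$. At a node $\{u+v,u-v\}$, the function $\cos ct$ has the height difference
$$\cos c(u+v)-\cos c(u-v)=-2\sin cu\,\sin cv .$$
The congruence on $c$ gives $\sin cu_j=\sin u_j>0$ and $\sin(c\pi l/b)=\sin(\pi l/b)>0$. By Lemma \ref{nodes}, the sign of the height difference is therefore
\begin{itemize}
\item that of $-\sin cv_{jk}$ at the node $(u_j,v_{jk})$ of type I;
\item that of $\sin c$ at every node of type II.
\end{itemize}
For the function $z$, the height difference is positive at every node of type II, because $u+v$ is the backward time.

By Proposition \ref{indep}, we can apply Lemma \ref{kron} with $q=4b$ to the $b^2-b+1$ numbers $1$ and $v_{jk}$. We obtain a set of integers $c$, of density $2^{-(b^2-b+1)}/4b$, for which $\sin c>0$ and each $-\sin cv_{jk}$ has the sign of $z(u_j+v_{jk})-z(u_j-v_{jk})$. For these $c$, the functions $\cos ct$ and $z$ put the same strand on top at every node. By Lemma \ref{signs}, $K_{b,c}$ is isotopic to $K$.
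\end{proof}

\begin{ex}
The coil $\gamma_2$ has three nodes. It passes through them at the times $0.57$, $0.68$, $2.87$, and again in the same order at $3.71$, $4.03$, $4.99$ (to two decimals). The values of $\cos11t$ at these six times are $1.00$, $0.38$, $0.99$ and $-1.00$, $0.93$, $-0.12$. The diagram is alternating, and $K_{2,11}$ is a trefoil.
\end{ex}

\begin{cor}
Every knot can be parametrized so that its three coordinates solve one linear differential equation of order six with constant real coefficients. For the trefoil, no lower order is possible.
\end{cor}
\begin{proof}
With $\partial=d/dt$, the operator $(\partial^2+1)(\partial^2+b^2)(\partial^2+c^2)$ annihilates $K_{b,c}$. A periodic solution of an equation of order at most five has at most two frequencies, so Theorem \ref{two} applies to it.
\end{proof}

\subsection{Oscillators in a magnetic field}

\begin{proof}[Proof of Theorem \ref{field}]
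Choose $b\geq2$ and $c$ such that $K_{b,c}$ is isotopic to $K$. Suppose first that $\beta\neq0$ is small. Put $\omega_3=c$, and define $0<\omega_1<\omega_2$ by
$$\omega_1^2\,\omega_2^2=b^2,\qquad \omega_1^2+\omega_2^2=1+b^2-\beta^2 .$$
Then $\omega_1\to1$ and $\omega_2\to b$ as $\beta\to0$.

The pair $(x,y)=(\cos(\omega t+\phi),\,\kappa\sin(\omega t+\phi))$ solves the first two equations of \eqref{osc} if and only if
$$\omega_1^2-\omega^2=\beta\kappa\omega,\qquad \kappa\,(\omega_2^2-\omega^2)=\beta\omega .$$
By the choice of $\omega_1$ and $\omega_2$, we have $(\omega_1^2-\omega^2)(\omega_2^2-\omega^2)=\beta^2\omega^2$ for $\omega=1$ and for $\omega=b$. So these two frequencies give solutions, with
$$\kappa_1=\frac{\beta}{\omega_2^2-1},\qquad \kappa_b=\frac{\omega_1^2-b^2}{\beta b}.$$
Let $\mu=\kappa_1/\kappa_b$, and let $\epsilon$ be the sign of $\kappa_b$. By superposition,
$$\Bigl(\cos(t+1)+\cos bt,\ \ \kappa_b\bigl(\sin bt+\mu\sin(t+1)\bigr),\ \ \epsilon\cos ct\Bigr)$$
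is a periodic solution of \eqref{osc}. The linear map $\operatorname{diag}(1,1/\kappa_b,\epsilon)$ preserves orientation and sends this solution to
$$K_{b,c}(t)+\bigl(0,\ \mu\sin(t+1),\ 0\bigr).$$
Since $\mu\to0$ as $\beta\to0$, this curve is isotopic to $K$ for all small $\beta\neq0$.

Finally, a change of the unit of time multiplies $\beta,\omega_1,\omega_2,\omega_3$ by the same positive factor and leaves the orbits unchanged. So every $\beta\neq0$ can be reached, with $|\beta|/\omega_i$ as small as we wish.
\end{proof}

The oscillators in this proof tend to the oscillator with frequencies $(1,b,c)$ and no field. An embedded orbit of that limit is planar or has a single maximum of $x$, so it is unknotted. The knot $K$ is therefore created by an arbitrarily small linear perturbation of a system that has no knotted orbit at all.

\end{document}
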